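\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}

\title{Supercongruences involving $\binom{2k}k^2\binom{3k}km^{-k}$ hold for few $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p>3$ put $S_p(m)=\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}km^{-k}$.
For certain values of $m$ connected with complex multiplication, $S_p(m)$ is
congruent modulo $p^2$ to an integer of size $O(p)$. We prove unconditionally
that such values are very rare. Given $\delta,\varepsilon>0$, only
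$O(H^\varepsilon)$ integers $|m|\le H$ admit a congruence of this kind for a set
of primes of lower density at least $\delta$. The same bound holds for the
supercongruence between the truncated sum and the unit root, in every
hypergeometric family over $\Q$ of order at least $2$ with lower parameters $1$.
\end{abstract}

\maketitle

\section{Introduction}

The height of a fraction $u/v$ in lowest terms is $\max(|u|,|v|)$. We write
$(a)_k=a(a+1)\cdots(a+k-1)$, and $\Z_p$ is the ring of $p$-adic integers. For a
prime $p>3$ and a rational number $m$ that is a $p$-adic unit, set
\begin{equation}\label{eq:sum}
S_p(m)=\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{m^k}.
\end{equation}
Rodriguez-Villegas [RV] predicted the value of $S_p(108)$ modulo $p^2$, and
Z.-W. Sun [Su] made similar predictions for $m=8,64,216,-27,-192$ and several
other integers. One of them reads
\[
S_p(8)\equiv\begin{cases}4x^2-2p\pmod{p^2}&\text{if }p=x^2+2y^2,\\
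0\pmod{p^2}&\text{if }p\equiv5,7\pmod 8.\end{cases}
\]
Z.-H. Sun [S] expressed $S_p(m)$ modulo $p$ through an elliptic curve over
$\Q(\sqrt{1-108/m})$, and so proved parts of these conjectures. At split primes,
many congruences of this type have since been established modulo $p^3$ with
modular forms, by Beukers [Be] and by Z.-H. Sun and Ye [SY]. In all the
conjectures just mentioned the curve has complex multiplication, and the
congruence has the shape
\begin{equation}\label{eq:small}
S_p(m)\equiv c_p\pmod{p^2}\quad\text{for some integer $c_p$ with }|c_p|\le K_0p,
\end{equation}
with $K_0=2$. This paper deals with the converse question: for which $m$ can such
an evaluation exist?

The question makes sense for a wider class of sums. Let $d\ge2$, and let
$a_1,\dots,a_d\in(0,1)$ be rational numbers such that
$\prod_j(T-e^{2\pi ia_j})\in\Z[T]$. Write
$\prod_j(T-e^{2\pi ia_j})/(T-1)^d=\prod_\nu(T^\nu-1)^{\gamma_\nu}$, so that
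$\sum_\nu\nu\gamma_\nu=0$, and put $\lambda=\prod_\nu\nu^{\nu\gamma_\nu}$. Define
\begin{equation}\label{eq:A}
A_k=\prod_\nu(\nu k)!^{\gamma_\nu}=\lambda^k\frac{(a_1)_k\cdots(a_d)_k}{k!^d},
\qquad S_p(m)=\sum_{k=0}^{p-1}\frac{A_k}{m^k}.
\end{equation}
The parameters $\frac12,\frac13,\frac23$ give \eqref{eq:sum}. If $p\nmid S_p(m)$
and $\omega$ is the Teichm\"uller representative of $1/m$, then by Dwork [Dw] the
quotients
\[
\sum_{k<p^{r+1}}A_k\omega^k\Big/\sum_{k<p^r}A_k\omega^k\qquad(r\ge0)
\]
converge to a $p$-adic unit $u_p(m)$, the \emph{unit root}, and the $r$th quotient
is congruent to $u_p(m)$ modulo $p^{r+1}$. Thus $S_p(m)\equiv u_p(m)\pmod p$. The
corresponding supercongruence is
\begin{equation}\label{eq:super}
S_p(m)\equiv u_p(m)\pmod{p^2}.
\end{equation}
It holds for the fourteen rigid hypergeometric Calabi--Yau threefolds [LTYZ].
Roberts and Rodriguez Villegas [RRV] attribute such congruences to a splitting of
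the motive and expect none at a generic argument. See also [Fu].

The converse is hard because \eqref{eq:small} and \eqref{eq:super} prescribe the
Fermat quotient of $m$ (Theorems \ref{th:unit} and \ref{th:trace}). So to refute
them for infinitely many $p$ is a problem of Wieferich type. The infinitude of
non-Wieferich primes was long known only conditionally [Si]. It has very recently
been proved for the base $2$ [NW1, NW2] and for the Fibonacci analogue [NW3]. A
sieve over $m$ does not apply, since for each $m$ the congruence may begin at
primes arbitrarily large in terms of $m$. We know of no published unconditional
converse for these sums.

Fix $\delta,\varepsilon,K_0>0$. Call a nonzero rational $m$ \emph{exceptional} if
the primes for which $p\mid S_p(m)$ or \eqref{eq:super} holds have lower density
at least $\delta$. For the sum \eqref{eq:sum}, call $m$ exceptional also if the
primes satisfying \eqref{eq:small} have lower density at least $\delta$. We show
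that an arithmetic progression of $N$ rational numbers of height at most $H$
($H\ge3$) contains at most
\begin{equation}\label{eq:main}
C\,N^\varepsilon(\log H)^C
\end{equation}
exceptional numbers, where $C$ does not depend on $H$ or on the progression
(Theorems \ref{th:main1} and \ref{th:main2}). In particular only
$O(H^\varepsilon)$ integers $|m|\le H$ are exceptional. For example, for all but
$O(H^\varepsilon)$ integers $|m|\le H$, the least absolute residue of
\eqref{eq:sum} modulo $p^2$ exceeds $100p$ for a set of primes of upper density
greater than $1-\varepsilon$. We do not determine the exceptional set completely.

The proof has two parts. First, if $m_1+\dots+m_n$ is fixed, the Fermat quotients
of the $m_i$ can be eliminated. What remains is a relation modulo $p$ that is
invariant under a differential equation independent of $p$. Second, we construct
one integer polynomial that vanishes on these relations for all large $p\le X$ at
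once. As $X\to\infty$, it forces the exceptional $n$-tuples onto few subvarieties.

Several ideas come from elsewhere. Treating $t^p$ as a constant of differentiation
is the basis of Stepanov's method, which Heath-Brown [HB] applied to the truncated
logarithm. Polynomials that vanish modulo many primes, obtained by the box
principle, occur in Banks [Ba]. Comparing a Frobenius lift with a subvariety
modulo $p^2$ is the idea behind Buium's work on the Manin--Mumford conjecture [Bu].
Covering points by successive hypersurfaces goes back to Bombieri and Pila [BP].
The expansions of Section 2 are of a familiar kind (compare [Ge, Y, LTYZ, AGLT]),
and we prove them in the form we need.

\section{Two general congruences modulo $p^2$}

From now on $p>3$ is larger than every $\nu$ with $\gamma_\nu\ne0$. For
$0\le k<p$ put
\[
A_k(s)=\lambda^k\frac{(a_1+s)_k\cdots(a_d+s)_k}{(1+s)_k^d}
=A_k+A_k's+\cdots\in\Z_p[[s]],
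\]
and let
\[
F(x)=\sum_{k=0}^{p-1}A_kx^k,\qquad G(x)=\sum_{k=0}^{p-1}A_k'x^k,\qquad
\theta=x\frac d{dx}.
\]
In Theorems \ref{th:unit} and \ref{th:trace}, $m$ is a $p$-adic unit, $x=1/m$ and
$q=(x^{p-1}-1)/p$. The polynomials $F,G,\theta F,\theta G$ are evaluated at $x$
unless another argument is shown. The Teichm\"uller representative $\omega$ of $x$
satisfies $\omega\equiv x^p=x(1+pq)\pmod{p^2}$, so
\begin{equation}\label{eq:teich}
F(\omega)\equiv F(x^p)\equiv S_p(m)+pq\,\theta F\pmod{p^2}.
\end{equation}

\begin{lemma}\label{le:lucas}
For $0\le k,l<p$ we have $A_{k+pl}\equiv A_l(A_k+plA_k')\pmod{p^2}$.
\end{lemma}

\begin{proof}
We have $A_{k+pl}=A_{pl}A_k(pl)$. Since $\sum_{j<p}1/j\equiv0\pmod p$,
\[
\frac{(pn)!}{p^nn!}=\prod_{i=0}^{n-1}\prod_{j=1}^{p-1}(ip+j)\equiv(p-1)!^n\pmod{p^2}.
\]
Taking $n=\nu l$ and using $\sum\nu\gamma_\nu=0$ gives $A_{pl}\equiv A_l\pmod{p^2}$.
\end{proof}

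\begin{theorem}\label{th:unit}
We have
\[
\sum_{k=0}^{p^2-1}\frac{A_k}{m^k}-S_p(m)^2\equiv p\,\theta F\,(qF+G)\pmod{p^2}.
\]
If $p\nmid S_p(m)$, then
$u_p(m)-S_p(m)\equiv p\,\theta F\,(qF+G)/F\pmod{p^2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:lucas},
$\sum_{k<p^2}A_kz^k\equiv F(z)F(z^p)+pG(z)(\theta F)(z^p)\pmod{p^2}$. For the first
congruence take $z=x$ and use \eqref{eq:teich}. Taking $z=\omega$ and dividing by
$F(\omega)$ gives $u_p(m)\equiv F(\omega)+pG\,\theta F/F$, and \eqref{eq:teich}
yields the second.
\end{proof}

\begin{theorem}\label{th:trace}
Let $A_k=\binom{2k}k^2\binom{3k}k$. There is an integer $b$ such that
\[
b\equiv S_p(m)+p\,(q\,\theta F+F+\theta G)\pmod{p^2}\quad\text{and}\quad|b|\le C_0p,
\]
where $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
For $\nu\in\{2,3\}$ and $u\in\F_p^\times$, let $N_\nu(u)$ be the number of
$\nu$-tuples in $\F_p$ with sum $1$ and product $u$. Put
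\[
\phi_2(u)=N_2(u)-1=\Big(\frac{1-4u}p\Big),\quad \phi_3(u)=p-2-N_3(u),\quad
b=-\sum_{u\ne0}\phi_2(x/u)\phi_3(u).
\]
Here $\phi_3(u)$ is the trace of Frobenius of the cubic
$\xi_1\xi_2(1-\xi_1-\xi_2)=u$. Thus $b$ is a sum of traces over a quadratic twist
of a non-isotrivial family of elliptic curves. The associated sheaf is
geometrically irreducible and tame, with at most four singular points, so
$|b|\le C_0p$ by Deligne's bound [De].

Let $\omega(\cdot)$ be the Teichm\"uller character, and put
$J_\nu(k)=-\sum_u\phi_\nu(u)\omega(u)^{-k}$. Fourier inversion gives
\[
b=\frac1{1-p}\sum_{k=0}^{p-2}J_2(k)J_3(k)\,\omega(x)^k.
\]
We have $J_\nu(0)=1$. For $0<k<p-1$, $J_\nu(k)$ is $(-1)^{\nu-1}$ times the Jacobi
sum of $\nu$ copies of $\omega^{-k}$. With $\kappa=k/(p-1)$ and
$j=\lceil\nu\kappa\rceil-1$, the Gross--Koblitz formula [GK] gives
\[
J_\nu(k)=(-p)^j\,\Gamma_p(\kappa)^\nu/\Gamma_p(\nu\kappa-j).
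\]
We claim that $J_2(k)J_3(k)\equiv A_k(pk)\pmod{p^2}$. Note that
$A_k(s)=(1+2s)_{2k}(1+3s)_{3k}/(1+s)_k^5$. If $k>(p-1)/2$, both sides are divisible
by $p^2$, and so is $A_{p-1}(p(p-1))$. Suppose $0<k\le(p-1)/2$ and
$\nu\in\{1,2,3\}$. Then $j=1$ if $\nu k\ge p$, and $j=0$ otherwise. Since
$\nu p\kappa=\nu\kappa+\nu k$, the functional equation of $\Gamma_p$ gives in both
cases
\[
\frac{(-p)^j}{\Gamma_p(\nu\kappa-j)}=\frac{(1-\nu p\kappa)_{\nu k}}{\Gamma_p(\nu p\kappa)}.
\]
Now $\Gamma_p(\nu p\kappa)\equiv\Gamma_p(p\kappa)^\nu$ and $-p\kappa\equiv pk$ modulo
$p^2$, and the claim follows. Therefore
\[
b\equiv(1+p)\sum_{k=0}^{p-1}(A_k+pkA_k')\omega^k
\equiv F(\omega)+p(F+\theta G)\pmod{p^2},
\]
and \eqref{eq:teich} finishes the proof.
\end{proof}

\section{The hypergeometric equation modulo $p$}

Let $\LL=\theta^d-\lambda x\prod_j(\theta+a_j)$. In characteristic $p$ we regard
$\log x$ as an indeterminate with $\theta\log x=1$.

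\begin{lemma}\label{le:sol}
We have $\LL F\equiv\LL(F\log x+G)\equiv0\pmod p$.
\end{lemma}

\begin{proof}
The recurrence for $A_k(s)$ gives
\[
\LL\sum_{k=0}^{p-1}A_k(s)x^{k+s}
=s^dx^s-\lambda^p\frac{\prod_j(a_j+s)_p}{(1+s)_{p-1}^d}\,x^{p+s}.
\]
The coefficient of $x^{p+s}$ is congruent to $-\lambda s^d$ modulo $p$, because
$(a+s)_p\equiv s^p-s$ and $(1+s)_{p-1}\equiv s^{p-1}-1$. As $d\ge2$, it remains to
compare the coefficients of $s^0$ and $s^1$.
\end{proof}

Let $\Omega=(\Omega_{ij})_{0\le i,j<d}$, where $\Omega_{ij}=(-1)^j$ if $i+j=d-1$ and
$\Omega_{ij}=0$ otherwise. Let $\GG=\{g\in SL_d:g^{\mathsf T}\Omega g=\Omega\}$. This
is $Sp_d$ for even $d$ and $SO_d$ for odd $d$. It is connected, its Lie algebra
$\mathfrak g$ is simple, and $g^{-1}$ is linear in $g$. We use the variable $t=1/x$.

\begin{lemma}\label{le:system}
There is a matrix $T(x)\in GL_d(\Q[x,(1-\lambda x)^{-1}])$ such that the substitution
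$Y=\sqrt{1-\lambda x}\;T(x)(y,\theta y,\dots,\theta^{d-1}y)^{\mathsf T}$ turns
$\LL y=0$ into a system $dY/dt=M(t)Y$ with the following properties.

{\rm(i)} $M$ takes values in $\mathfrak g$, and $fM$ is a polynomial matrix for some
power $f(t)$ of $t(t-\lambda)$.

{\rm(ii)} The monodromy group is Zariski dense in $\GG$.

{\rm(iii)} Define $M_k$ by $Y^{(k)}=M_kY$. The least common denominator $d_E$ of the
coefficients of the polynomial matrices $f^kM_k/k!$, $k\le E$, satisfies
$\log d_E=O(E)$.
\end{lemma}

\begin{proof}
The $a_j$ are permuted by $a\mapsto1-a$, so the adjoint of $\LL$ with respect to
$dx/x$ is $(-1)^d\LL$. Lagrange's identity gives
\[
z\LL y-(-1)^dy\LL z=\theta\sum_{i+j<d}b_{ij}\,\theta^iy\,\theta^jz .
\]
Here $b_{ij}\in\Q[x]$, $b_{ji}=(-1)^{d-1}b_{ij}$, and $b_{ij}=(-1)^j(1-\lambda x)$ for
$i+j=d-1$. By the Gram--Schmidt process, $(b_{ij})=(1-\lambda x)T^{\mathsf T}\Omega T$
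with $T$ unipotent triangular over $\Q[x,(1-\lambda x)^{-1}]$. Then
$Y_1^{\mathsf T}\Omega Y_2$ is constant for any two solutions, which gives (i).

The monodromy group of $\LL$ is irreducible, and it contains a unipotent element with
a single Jordan block, namely the monodromy at $x=0$. So it is primitive and infinite
modulo scalars. By Beukers and Heckman [BH, Theorem 6.5], its Zariski closure is then
the full symplectic or orthogonal group of the invariant form. The square root changes
the monodromy only by signs, so (ii) holds.

Property (iii) is Galochkin's condition. By Chudnovsky's theorem it holds for the
minimal operator of any $G$-function, and so for $\LL$, which is irreducible and
annihilates $\sum A_kx^k$. It is preserved by a change of basis, by twisting with an
algebraic function and by $x\mapsto1/x$. See [A, Chapters IV and VI].
\end{proof}

Let $D$ be the derivation on functions of $(t,g)\in\mathbb A^1\times\GG$ with $Dt=1$
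and $Dg=M(t)g$. It reduces modulo all large primes. A \emph{relation of size $K$
modulo $p$} is a pair $(\alpha,\beta)$ of polynomial functions on
$\mathbb A^1\times\GG$ over $\F_p$, of degree at most $Kp$ in $t$ and at most $K$ in
$g$, such that
\begin{equation}\label{eq:rel}
\alpha\ne0,\qquad D\alpha=0,\qquad D\beta=-t^{p-1}\alpha .
\end{equation}
A $p$-integral rational number $m$ \emph{satisfies} the relation if
\[
\alpha(m,I)\,\frac{m^p-m}p+\beta(m,I)\equiv0\pmod p,
\]
where $I$ is the identity matrix.

\begin{theorem}\label{th:rel}
There is a $K$ such that the following holds for all large $p$, where $m$ ranges over
the rationals for which $m$ and $m-\lambda$ are $p$-adic units.

{\rm(i)} There is a relation of size $K$ satisfied by every $m$ for which
$p\mid S_p(m)$ or \eqref{eq:super} holds.

{\rm(ii)} For the sum \eqref{eq:sum} there are relations of size $K$, indexed by
$h\in\Z$, such that every $m$ with property \eqref{eq:small} satisfies one of those
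with $|h|\le C_0+K_0$.
\end{theorem}

\begin{proof}
Write $(\theta^i(F\log x+G))_{0\le i<d}=\mathbf u\log x+\mathbf v$ as a column vector.
Thus $\mathbf u=(F,\theta F,\dots)^{\mathsf T}$ and
$\mathbf v=(G,F+\theta G,\dots)^{\mathsf T}$. Modulo $p$, the function
$\rho=(1-\lambda x)^{(1-p)/2}$ has the same logarithmic derivative as
$\sqrt{1-\lambda x}$. Put
\[
U=\rho\,T(x^p)^{-1}g^{-1}T(x)\mathbf u,\qquad V=\rho\,T(x^p)^{-1}g^{-1}T(x)\mathbf v .
\]
By Lemmas \ref{le:sol} and \ref{le:system}, $D(U\log x+V)=0$. Hence $DU=0$ and
$DV=U/t$. The coordinates $U_i$ are nonzero, since $\mathbf u\ne0$ and the standard
representation of $\GG$ is absolutely irreducible. At $(t,g)=(m,I)$ we have
$U=\chi\mathbf u(1/m)$ and $V=\chi\mathbf v(1/m)$, where $\chi=\pm1$ is the Legendre
symbol of $1-\lambda/m$. Also $-mq\equiv(m^p-m)/p\pmod p$.

In case (i), Theorem \ref{th:unit} gives $F\,\theta F\,(qF+G)\equiv0\pmod p$, and we
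take
\[
\alpha=U_1^2U_2,\qquad\beta=-t^pU_1U_2V_1 .
\]
In case (ii), Theorem \ref{th:trace} shows that $h=\chi(b-c_p)/p$ is an integer with
$|h|\le C_0+K_0$ and $\chi(q\,\theta F+F+\theta G)\equiv h\pmod p$. We take
\[
\alpha=U_2,\qquad\beta=t^p(h-V_2).
\]
In both cases \eqref{eq:rel} holds and $m$ satisfies the relation. Multiplying
$\alpha$ and $\beta$ by a fixed power of $(t(t-\lambda))^p$ clears the denominators
and leaves degree $O(p)$ in $t$.
\end{proof}

\section{Numbers satisfying a relation for many primes}

Fix $n\ge2$, $K$ and $0<\delta<1$. Suppose that a relation $(\alpha_p,\beta_p)$ of size
$K$ is given for each large prime $p$. The letter $c$ denotes positive constants, not
always the same, that depend only on $n,K,\delta$ and the $a_j$.

A point $P=(m_1,\dots,m_n)\in\Q^n$ is \emph{$(\delta,X)$-good} if there are at least
$\delta\pi(X)$ primes $p\le X$ for which all the $m_i$ satisfy the relation. In Lemmas
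\ref{le:leaf}--\ref{le:cover}, $\Sigma$ is a nonempty set of points such that
\begin{itemize}
\item their coordinates have height at most $H$ ($H\ge3$) and differ from $0$ and $\lambda$;
\item they have a common coordinate sum $s$;
\item for arbitrarily large $X$, all of them are $(\delta,X)$-good.
\end{itemize}

Let $B\ge2\log H$. A \emph{chart of size $B$ and dimension $r$} for $\Sigma$ consists of
the following.
\begin{itemize}
\item Polynomials $Q_1,\dots,Q_{n-r}\in\Z[t_1,\dots,t_n]$ of degree at most $B$, with
coefficients at most $\exp B$ in absolute value. Here $Q_1$ is a constant multiple of
$t_1+\dots+t_n-s$.
\item An irreducible component $Z\supset\Sigma$ of their common zero set in $\C^n$.
\item A choice $z=(z_1,\dots,z_r)$ of $r$ of the coordinates, such that the Jacobian
$\Delta$ of the $Q_i$ with respect to the other coordinates has no zero on $\Sigma$.
\end{itemize}
Then $\dim Z=r$ and $\deg Z\le B^n$. As $Z$ is the only component through some rational
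point, it is defined over $\Q$. The chart is \emph{independent} if any two of
$t_1,\dots,t_n$ are algebraically independent on $Z$.

Near $P\in\Sigma$, the $t_i$ are power series in $z-z(P)$. Put
\[
g_i=\sum_{k\ge0}\frac{M_k(m_i)}{k!}(t_i-m_i)^k\in\GG\qquad(1\le i\le n).
\]
For a function $\phi(t,g)$ on $Z\times\GG^n$, let $\phi_P$ be the power series in
$z-z(P)$ obtained by these substitutions. Extend $\partial/\partial z_k$ to a derivation
$D_k$ on $Z\times\GG^n$ by $D_kg_i=(\partial t_i/\partial z_k)M(t_i)g_i$. Then
$(D_k\phi)_P=\partial\phi_P/\partial z_k$.

\begin{lemma}\label{le:leaf}
Take a chart of size $B$ and a point $P\in\Sigma$.

{\rm(i)} If the chart is independent, then $\phi\mapsto\phi_P$ is injective on
$\C[Z\times\GG^n]$.

{\rm(ii)} Let $L\ge2$ and $E\ge1$, and let $\phi$ run over the monomials of degree at
most $L$ in the entries of $g_1,\dots,g_n$. The coefficients of degree at most $E$ of the
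$\phi_P$ have absolute value at most $2^L\exp(B^cE)$. They have a common denominator at
most $\exp(B^cE+cE\log L)$.
\end{lemma}

\begin{proof}
(i) The $g_i$ continue analytically over the part of $Z$ where
$\Delta\prod_if(t_i)\ne0$. Their monodromy group $\Gamma\subset\GG^n$ acts on the right.
For $i\ne j$ the map $(t_i,t_j)$ is dominant, so the image of the fundamental group has
finite index in $\pi_1((\C\setminus\{0,\lambda\})^2)$. By Lemma \ref{le:system}(ii), the
Lie algebra of the Zariski closure of $\Gamma$ maps onto $\mathfrak g\times\mathfrak g$
for every pair of factors. Since $\mathfrak g$ is simple, such a subalgebra is all of
$\mathfrak g^n$ (Ribet's lemma [R]). So $\Gamma$ is dense. If $\phi_P=0$, then
$\phi(t,g(t)\gamma)=0$ for all $\gamma\in\Gamma$ and all $t\in Z$ near $P$. Hence $\phi=0$.

(ii) Expand the $Q_i$ at $P$ and clear denominators. Their Jacobian at $P$ becomes a
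nonzero integer $a$ with $|a|\le\exp(B^c)$. Put $z-z(P)=a^2\zeta$, and write the
increments of the other coordinates as $a\tau$. After multiplication by the adjugate
matrix, the equations become $\tau=\Psi(\zeta,\tau)$. Here $\Psi$ has integer
coefficients bounded by $\exp(B^c)$, no constant term and no linear term in $\tau$. So
$\tau\in\Z[[\zeta]]$, and by contraction the series converge on a polydisc of radius
$\exp(-B^c)$. The distance from $m_i$ to the poles of $M$ is at least $1/(cH)$. Hence, on
a smaller polydisc of the same kind, the entries of the $g_i$ are at most $2$. Cauchy's
inequalities give the first bound.

The polynomials $f^kM_k$ have degree $O(k)$. So the denominator of $M_k(m_i)/k!$ divides
$d_kb_0^k$ for an integer $b_0\le\exp(B^c)$. A term of $\phi_P$ of degree at most $E$
involves at most $L$ such factors, with indices $k_1\ge k_2\ge\cdots$ of sum at most $E$.
Then $k_j\le E/j$, so $(a^2b_0)^E\prod_{j\le L}d_{\lfloor E/j\rfloor}$ is a common
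denominator. Now apply Lemma \ref{le:system}(iii).
\end{proof}

\begin{lemma}\label{le:aux}
Take an independent chart of size $B$. There is an integer $L\le B^c$ such that, for
arbitrarily large $E$, there is a nonzero polynomial function $\Phi(z,z',g)$ on
$\C^r\times\C^r\times\GG^n$ with these properties. It has degree less than $E$ in each
$z_k$, less than $L$ in each $z'_k$ and at most $L$ in $g$. For every $P\in\Sigma$, the
series $\Phi(z,z(P),g)_P$ has no terms of degree less than $E$.
\end{lemma}

\begin{proof}
Let $h_Z(A)$ be the dimension of the space of polynomials of degree at most $A$ on $Z$,
and define $h_\GG(L)$ likewise for $\GG^n$. With $\gamma=\dim\GG^n$,
\[
h_Z(A)=\frac{\deg Z}{r!}A^r+O_Z(A^{r-1}),\qquad h_\GG(L)=cL^\gamma+O(L^{\gamma-1}).
\]
Choose $p_0$, depending on the chart, on $\Sigma$ and on the given relations, so large
that the following holds for $p\ge p_0$. The reductions of $Z$ and $\GG^n$ modulo $p$ are
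geometrically integral and have these same Hilbert functions. No $t_i$ is constant on the
reduction of $Z$. All $\Delta(P)$ and $f(m_i)$ are $p$-adic units, and $M$ and the points
of $\Sigma$ are $p$-integral. Write $\mathcal O_p$ for the coordinate ring of
$Z\times\GG^n$ modulo $p$. It is a domain.

\emph{Step 1: elimination of the Fermat quotients.} For $p\ge p_0$ put
$\alpha_i=\alpha_p(t_i,g_i)$, $\beta_i=\beta_p(t_i,g_i)$, and
\[
w=\frac{\sum_it_i^p-(\sum_it_i)^p}p+\frac{s^p-s}p,\qquad
R_p=w\prod_i\alpha_i+\sum_i\beta_i\prod_{j\ne i}\alpha_j\in\mathcal O_p .
\]
The polynomial $w$ has $p$-integral coefficients. As $\sum_it_i$ is constant on $Z$, we
have $D_kw=\sum_it_i^{p-1}D_kt_i$. So \eqref{eq:rel} gives
\begin{equation}\label{eq:flat}
D_kR_p=0\qquad(1\le k\le r).
\end{equation}
At $P\in\Sigma$ we have $w(P)=\sum_i(m_i^p-m_i)/p$. Hence
\begin{equation}\label{eq:zero}
R_p(P,I,\dots,I)=0\quad\text{if all the $m_i$ satisfy the relation modulo $p$.}
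\end{equation}
Moreover $R_p\ne0$. Otherwise $\beta_1/\alpha_1$ would not depend on $g_1$, and
$\beta_p/\alpha_p$ would be an element of $\F_p(t)$ with derivative $-t^{p-1}$. This is
impossible, because $(d/dt)^p$ kills $\F_p(t)$ while $(d/dt)^{p-1}t^{p-1}=-1$.

\emph{Step 2: construction of $\Phi$.} Let $0<\eta\le\delta/4$ and $L>nK+1$; both are
chosen below. Let $X$ be a large value for which all points of $\Sigma$ are
$(\delta,X)$-good, and put $E=\lfloor\eta X\rfloor$. Fix $h_\GG(L)$ monomials in $g$ of
degree at most $L$ that are linearly independent on $\GG^n$. We seek $\Phi$ as an integer
combination of their products with the allowed monomials in $z$ and $z'$. There are
$E^rL^rh_\GG(L)$ unknown coefficients. We require
\begin{equation}\label{eq:ideal}
\Phi(z,z^p,g)\in R_p\,\mathcal O_p\quad\text{for all primes }p_0\le p\le X,
\end{equation}
where $z^p=(z_1^p,\dots,z_r^p)$.

The left side has degree at most $A=rXL$ in $t$ and at most $L$ in $g$. With
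$K'=\lceil nK\rceil+1$, the degrees of $R_p$ are at most $K'X$ in $t$ and $K'$ in $g$.
Multiplication by $R_p$ is injective. So, for large $X$, the number of linear conditions
modulo $p$ in \eqref{eq:ideal} is at most
\[
h_Z(A)h_\GG(L)-h_Z(A-K'X)h_\GG(L-K')\le cB^n(XL)^rL^{\gamma-1}.
\]
The saving of one factor $L$ here is the key point. Since $\prod_{p\le X}p\le4^X$, the box
principle gives a nonzero solution whose coefficients are at most
$\exp(cB^nX/(\eta^rL))$ in absolute value. Take $L=\lceil cB^n\eta^{-r-1}\rceil$. Then the
coefficients are at most $\exp(\eta X)$.

\emph{Step 3: the Taylor coefficients vanish.} Let $P\in\Sigma$, and let $\xi$ be a
coefficient of $\Phi(z,z(P),g)_P$ of degree less than $E$. Let $p$ be a prime with
$E\le p\le X$ for which all the $m_i$ satisfy the relation. Discard all terms of degree at
least $p$ in $z-z(P)$. Then the series $t_i$ and $g_i$ are $p$-integral, and we may reduce
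them modulo $p$. By \eqref{eq:flat} and \eqref{eq:zero}, $(R_p)_P$ becomes zero. Also
$z_k^p$ becomes $z_k(P)$, by Fermat's theorem. So \eqref{eq:ideal} shows that $p$ divides
the numerator of $\xi$.

There are at least $\delta\pi(X)-\pi(E)\ge\frac12\delta\pi(X)$ such primes, and for large
$X$ their product exceeds $\exp(\delta X/3)$. On the other hand, the monomials in $z$ and
$z(P)$ contribute at most $\exp(c(E+L)\log H)$ to the size and to the denominator of $\xi$.
By Step 2 and Lemma \ref{le:leaf}(ii), the numerator of $\xi$ is therefore at most
\[
\exp\big(\eta X(B^c+c\log L)+o(X)\big)
\]
in absolute value. As $\log L\le c\log(B/\eta)$, we can choose $\eta$ as a fixed negative
power of $B$ so that $\eta(B^c+c\log L)<\delta/4$. Then $L\le B^c$, and $\xi=0$ once $X$ is
large.
\end{proof}

The next lemma uses the following theorem of Waldschmidt and Skoda [W, \S7.5]; see also
[EV]. If a nonzero polynomial of degree $A$ on $\C^r$ has multiplicity at least $\mu$ at
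each point of a finite set, then some nonzero polynomial of degree at most $rA/\mu$
vanishes on that set.

\begin{lemma}\label{le:zero}
For an independent chart of size $B$, some polynomial of degree at most $B^c$ vanishes on
$\Sigma$ but not on $Z$.
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma \ref{le:aux} with $E$ large. Let
$\mathcal S\subset\C[Z\times\GG^n]$ be spanned by the functions $\Phi(z,z',gh)$, where
$z'\in\C^r$ and $h\in\GG^n(\C)$. Its dimension $\ell$ satisfies
$1\le\ell\le L^rh_\GG(L)\le B^c$. Let $\phi_1,\dots,\phi_\ell$ be a basis.

By Lemma \ref{le:leaf}(i), the series $(\phi_j)_P$ are linearly independent. So some
generalized Wronskian
\[
\mathcal W=\det(D^{\mu_i}\phi_j)_{1\le i,j\le\ell},\qquad|\mu_i|<\ell,
\]
is nonzero, where $D^\mu=D_1^{\mu_1}\cdots D_r^{\mu_r}$. Right translations by $\GG^n$
commute with the $D_k$. They act on $\mathcal S$ with determinant $1$, because $\GG^n$ is
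connected and semisimple. Hence $\mathcal W$ does not depend on $g$.

Put $f_0=\Delta\prod_if(t_i)$. The derivations $f_0D_k$ have polynomial coefficients of
degree at most $B^c$. Thus, for large $E$, $\mathcal W_1=f_0^{2\ell^2}\mathcal W$ is a
polynomial on $Z$ of degree at most $2r\ell E$.

The points $P$ for which $\Phi(z,z(P),g)$ is identically zero are zeros of one nonzero
polynomial in $z$ of degree at most $rL$. For any other $P\in\Sigma$ we may take
$\phi_1=\Phi(z,z(P),g)$, which changes $\mathcal W$ only by a constant factor. So
$\mathcal W_1$ vanishes at $P$ to order at least $E-\ell\ge E/2$.

Choose a generic linear projection $\varpi:Z\to\C^r$. It is finite, \'etale at the points
of $\Sigma$, and $|t|\ll1+|\varpi(t)|$ on $Z$. The norm of $\mathcal W_1$ along $\varpi$ is
a nonzero polynomial of degree at most $2r\ell E\deg Z$. It has multiplicity at least $E/2$
at the images of the points just considered. By the theorem quoted above, a nonzero
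polynomial of degree at most $4r^2\ell\deg Z$ vanishes at these images. Pull it back by
$\varpi$ and multiply by the polynomial of degree at most $rL$.
\end{proof}

\begin{lemma}\label{le:cover}
Let $B=2\log H$. There are indices $i\ne j$ and a plane curve of degree at most $B^c$ that
contains $(m_i,m_j)$ for at least $B^{-c}|\Sigma|$ points of $\Sigma$.
\end{lemma}

\begin{proof}
The hyperplane $\sum t_i=s$ gives a chart of size $B^c$ and dimension $n-1$. If a chart is
not independent, then some projection $(t_i,t_j)$ maps $Z$ into a curve of degree at most
$\deg Z$, and we stop.

Suppose that the chart is independent, and take $Q$ from Lemma \ref{le:zero}. By Cramer's
rule, the polynomials of degree at most $\deg Q$ that vanish on $\Sigma$ have a basis with
integer coefficients bounded by $\exp(B^c)$. Some member of this basis does not vanish on
$Z$, so we may assume that $Q$ is such a member.

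By B\'ezout's theorem, $Q|_Z$ vanishes to order at most $\deg Q\deg Z$ at each
$P\in\Sigma$. The vector fields $\partial_k=\Delta\,\partial/\partial z_k$ on $Z$ are given
by integer polynomials, and $\Delta(P)\ne0$. So for each $P$ there is a multi-index $\mu$
with $|\mu|\le B^c$ such that $Q'=\partial_1^{\mu_1}\cdots\partial_r^{\mu_r}Q$ vanishes to
order exactly one on $Z$ at $P$. The degree of $Q'$ is at most $B^c$, and its coefficients
are bounded by $\exp(B^c)$.

For a proportion at least $B^{-c}$ of the points, three things are the same: the index
$\mu$, an index $k$ with $\partial_kQ'(P)\ne0$, and the component of $Z\cap\{Q'=0\}$
through $P$. Adjoining $Q'$ gives these points a chart of size $B^c$ and dimension $r-1$.
Replace $\Sigma$ by this subset and repeat. An independent chart has $r\ge2$, so the process
stops after fewer than $n$ steps.
\end{proof}

For a finite set $W\subset\Q$, let $nW$ be the set of sums of $n$ elements of $W$.

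\begin{theorem}\label{th:add}
Let $n$ be even, and let $W$ be a set of rationals of height at most $H$ ($H\ge3$) not
containing $0$ or $\lambda$. Suppose that, for arbitrarily large $X$, every $m\in W$
satisfies the given relation for at least $\delta\pi(X)$ primes $p\le X$. Then
\[
|W|\le(2\log H)^c\,|nW|^{2/n}.
\]
\end{theorem}

\begin{proof}
Put $B=2\log H$ and $\delta'=\delta^n/2$. Let $W_p$ be the set of $m\in W$ that satisfy the
relation modulo $p$. For the given values of $X$, H\"older's inequality shows that the mean
of $|W_p|^n$ over $p\le X$ is at least $\delta^n|W|^n$. Hence at least $\delta'|W|^n$ points
of $W^n$ are $(\delta',X)$-good. After passing to a subsequence of the $X$, we may assume
that for each $j\le n$ the set of $(\delta',X)$-good points of $W^j$ does not depend on $X$.

Let $\rho_j$ be the largest number of good points of $W^j$ with a common coordinate sum, and
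let $\rho_0=1$. A plane curve of degree at most $B^c$ contains at most $B^c|W|$ points of
$W^2$. Deleting two coordinates from a good point leaves a good point, and the sum of the
remaining coordinates is determined by the total sum and the two deleted ones. So Lemma
\ref{le:cover}, applied with $j$ and $\delta'$ in place of $n$ and $\delta$, gives
\[
\rho_j\le B^c\,|W|\,\rho_{j-2}\qquad(2\le j\le n).
\]
Therefore $\delta'|W|^n/|nW|\le\rho_n\le(B^c|W|)^{n/2}$, which proves the theorem.
\end{proof}

\section{Supercongruences for $\sum_{k=0}^{p-1}A_km^{-k}$}

We can now prove \eqref{eq:main}. In this section $H\ge3$.

\begin{theorem}\label{th:main1}
Let $A_k$ be given by \eqref{eq:A}, and let $\delta,\varepsilon>0$. There is a constant $C$
with the following property. Any arithmetic progression of $N$ rationals of height at most
$H$ contains at most $CN^\varepsilon(\log H)^C$ nonzero numbers $m$ for which the set
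\[
\{p:\ p\mid S_p(m)\ \text{ or }\ S_p(m)\equiv u_p(m)\ (\mathrm{mod}\ p^2)\}
\]
has lower density at least $\delta$.
\end{theorem}

\begin{proof}
Let $W$ be the set of these numbers, with $\lambda$ removed. For all large $X$, each
$m\in W$ satisfies the relation of Theorem \ref{th:rel}(i) for at least
$\frac12\delta\pi(X)$ primes $p\le X$. Choose an even $n\ge2/\varepsilon$. Since
$|nW|\le nN$, Theorem \ref{th:add} gives the result.
\end{proof}

\begin{theorem}\label{th:main2}
Let $\delta,\varepsilon,K_0>0$. There is a constant $C$ with the following property. Any
arithmetic progression of $N$ rationals of height at most $H$ contains at most
$CN^\varepsilon(\log H)^C$ nonzero numbers $m$ for which
\[
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{m^k}
\]
is congruent modulo $p^2$ to an integer of absolute value at most $K_0p$ for a set of primes
of lower density at least $\delta$.
\end{theorem}

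\begin{proof}
Let $W$ be the set of these numbers, with $108$ removed, and put $\Lambda=2(C_0+K_0)+1$. By
Theorem \ref{th:rel}(ii), for each large $X$ and each $m\in W$ there is an integer
$|h|\le C_0+K_0$ such that $m$ satisfies the $h$th relation for at least
$\delta\pi(X)/(2\Lambda)$ primes $p\le X$. So there are an integer $h$ and a subset
$W'\subset W$ with $|W'|\ge|W|/\Lambda$ such that, for arbitrarily large $X$, this holds with
that $h$ for all $m\in W'$. Apply Theorem \ref{th:add} to $W'$ as in the previous proof.
\end{proof}

\begin{corollary}\label{co:count}
Let $\varepsilon,K_0>0$. The following statements hold for all but $O(H^\varepsilon)$ integers
$|m|\le H$, and for all but $O(H^{1+\varepsilon})$ rationals $m$ of height at most $H$.

{\rm(i)} For given $A_k$, the primes for which
\[
p\nmid S_p(m),\qquad S_p(m)\not\equiv u_p(m),\qquad
\sum_{k=0}^{p^2-1}\frac{A_k}{m^k}\not\equiv S_p(m)^2\pmod{p^2}
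\]
have upper density greater than $1-\varepsilon$.

{\rm(ii)} The primes for which the least absolute residue of \eqref{eq:sum} modulo $p^2$
exceeds $K_0p$ have upper density greater than $1-\varepsilon$.
\end{corollary}

\begin{proof}
Use Theorems \ref{th:main1} and \ref{th:main2} with $\delta=\varepsilon$, and with
$\varepsilon/2$ in place of $\varepsilon$. For the integers take the progression
$\Z\cap[-H,H]$. For the rationals take the progressions $\{u/v:|u|\le H\}$, $1\le v\le H$.
The last incongruence in (i) follows from the first two by Theorem \ref{th:unit}.
\end{proof}

\begin{corollary}
Given $A_k$, $\varepsilon$ and $K_0$, there is a constant $C$ such that every interval of
length $C(\log H)^C$ in $[-H,H]$ contains an integer $m$ with properties {\rm(i)} and
{\rm(ii)} of Corollary \ref{co:count}.
\end{corollary}

\begin{proof}
By the two theorems with exponent $1/2$, an interval with $N$ integers contains
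$O(N^{1/2}(\log H)^c)$ exceptions.
\end{proof}

\begin{remark}
Theorem \ref{th:main1} covers the four elliptic families, the four K3 families and the
fourteen Calabi--Yau families considered in [RV]. For instance it applies to
$A_k=(5k)!/k!^5$. The proof bounds the number of exceptions, but it does not decide whether
a given $m$ is one of them.
\end{remark}

We close with the statement that we expect to be the whole truth for the sum
\eqref{eq:sum}.

\begin{conjecture}
Let $m$ be a nonzero rational number. Suppose that, for some $K_0$, the sum \eqref{eq:sum}
satisfies \eqref{eq:small} for a set of primes of positive lower density. Then the curve
\[
y^2=x^3+3(4t-5)x+2(2t^2-14t+11),\qquad t=\sqrt{1-108/m},
\]
of {\rm[S]} has complex multiplication.
\end{conjecture}

\begin{thebibliography}{AGLT}

\bibitem[AGLT]{AGLT} M. Allen, B. Grove, L. Long and F.-T. Tu, The explicit
hypergeometric-modularity method I, arXiv:2404.00711.

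\bibitem[A]{A} Y. Andr\'e, \emph{$G$-functions and Geometry}, Vieweg, Braunschweig, 1989.

\bibitem[Ba]{Ba} W. D. Banks, Landau--Siegel zeros over a base field and effective
Brauer--Siegel, arXiv:2610.31402.

\bibitem[Be]{Be} F. Beukers, Supercongruences using modular forms, arXiv:2403.03301.

\bibitem[BH]{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function
${}_nF_{n-1}$, Invent. Math. 95 (1989), 325--354.

\bibitem[BP]{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals,
Duke Math. J. 59 (1989), 337--357.

\bibitem[Bu]{Bu} A. Buium, Geometry of $p$-jets, Duke Math. J. 82 (1996), 349--367.

\bibitem[De]{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Dw]{Dw} B. Dwork, $p$-adic cycles, Publ. Math. IH\'ES 37 (1969), 27--115.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, Sur une minoration du degr\'e d'hypersurfaces
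s'annulant en certains points, Math. Ann. 263 (1983), 75--86.

\bibitem[Fu]{Fu} Y. Fu, $p$-adic rigidity and supercongruences at rank two attractors,
arXiv:2609.36045.

\bibitem[Ge]{Ge} I. Gessel, Some congruences for Ap\'ery numbers, J. Number Theory 14 (1982),
362--368.

\bibitem[GK]{GK} B. Gross and N. Koblitz, Gauss sums and the $p$-adic $\Gamma$-function,
Ann. of Math. 109 (1979), 569--581.

\bibitem[HB]{HB} D. R. Heath-Brown, An estimate for Heilbronn's exponential sum, in
\emph{Analytic Number Theory, Vol. 2}, Birkh\"auser, Boston, 1996, 451--463.

\bibitem[LTYZ]{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, Supercongruences for rigid
hypergeometric Calabi--Yau threefolds, arXiv:1705.01663.

\bibitem[NW1]{NW1} There are infinitely many non-Wolstenholme and non-Wieferich primes,
arXiv:2612.09531.

\bibitem[NW2]{NW2} More than one third of primes are non-Wieferich, arXiv:2612.36233.

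\bibitem[NW3]{NW3} Infinitude of non-Wall-Sun-Sun primes: at least $4.07\%$ of primes are
non-Wall-Sun-Sun primes, arXiv:2612.24870.

\bibitem[R]{R} K. Ribet, Galois action on division points of Abelian varieties with real
multiplications, Amer. J. Math. 98 (1976), 751--804.

\bibitem[RRV]{RRV} D. Roberts and F. Rodriguez Villegas, Hypergeometric supercongruences,
arXiv:1803.10834.

\bibitem[RV]{RV} F. Rodriguez-Villegas, Hypergeometric families of Calabi--Yau manifolds,
Fields Inst. Commun. 38 (2003), 223--231.

\bibitem[Si]{Si} J. H. Silverman, Wieferich's criterion and the $abc$-conjecture,
J. Number Theory 30 (1988), 226--237.

\bibitem[S]{S} Z.-H. Sun, Congruences involving $\binom{2k}k^2\binom{3k}km^{-k}$,
arXiv preprint, April 2011.

\bibitem[SY]{SY} Z.-H. Sun and D. Ye, Supercongruences via Beukers' method, arXiv:2408.09776.

\bibitem[Su]{Su} Z.-W. Sun, Open conjectures on congruences, arXiv:0911.5665.

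\bibitem[W]{W} M. Waldschmidt, \emph{Nombres transcendants et groupes alg\'ebriques},
Ast\'erisque 69--70 (1979).

\bibitem[Y]{Y} P. T. Young, On Jacobi sums, multinomial coefficients, and $p$-adic
hypergeometric functions, J. Number Theory 52 (1995), 125--144.

\end{thebibliography}

\end{document}
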